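\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nd}{\noindent}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rx}{R[\mathbf{x}]}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Tame approximation of polynomial automorphisms over reduced rings}
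\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anick proved in 1983 that, over a field of characteristic zero,
each polynomial automorphism agrees with a tame automorphism
to any given order at the origin.
We prove this over every field,
which answers a question of Kanel-Belov, Yu and Elishev.
In three or more variables,
we show that it holds over a commutative ring
exactly when the ring is reduced,
and we determine the polynomial maps over such rings
which can be approximated in this way.
\end{abstract}

\section{Introduction}

Fix a commutative ring $R\ne 0$,
and write $\Rx :=R[x_1,\ldots ,x_n]$
and $\GA _n(R):=\Aut _R\Rx $.
An endomorphism $\phi $ of the $R$-algebra $\Rx $
is written as $(f_1,\ldots ,f_n)$, where $f_i=\phi (x_i)$,
and $J\phi :=\det (\partial f_i/\partial x_j)$ is its Jacobian.
Products are compositions of ring homomorphisms,
so $(\phi \psi )(g)=\phi (\psi (g))$.
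Let $\m $ be the ideal generated by $x_1,\ldots ,x_n$.
By $\phi \equiv \psi \pmod{\m ^d}$ we mean that
$\phi (x_i)-\psi (x_i)\in \m ^d$ for all $i$.
The same notation is used for the power series ring $R[[\x ]]$.

The {\it tame subgroup} $\T _n(R)$ of $\GA _n(R)$
is generated by the affine automorphisms
and the automorphisms which add to one variable
a polynomial in the other variables.
For a field $k$, we have $\T _2(k)=\GA _2(k)$
by Jung~\cite{Jung} and van der Kulk~\cite{Kulk}.
Shestakov-Umirbaev~\cite{SU} showed that
$\T _3(k)\ne \GA _3(k)$ in characteristic zero
(see~\cite{K2} for positive characteristic).
We are concerned with a weaker property than tameness.

\begin{defn}\rm
An endomorphism $\phi $ of $\Rx $ is {\it approximately tame}
if, for every $d\ge 1$, there exists $\tau \in \T _n(R)$
with $\phi \equiv \tau \pmod{\m ^d}$.
\end{defn}

Over a field of characteristic zero,
Anick~\cite{Anick} proved that every endomorphism
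with nonzero constant Jacobian is approximately tame.
In particular, so is every automorphism.
Furter~\cite{Furter} obtained a version for finitely many points
over the complex numbers,
and a new proof of Anick's theorem is given in~\cite{DLM}.
Kanel-Belov, Yu and Elishev~\cite[\S 3.2]{KYE}
asked whether every automorphism over an arbitrary field
is approximately tame (``nice'' in their terminology).
We show that the answer is affirmative,
and that, for $n\ge 3$, the statement holds over $R$
if and only if $R$ is reduced (Corollary~\ref{cor:main}).

Anick's argument uses two facts.
The lowest term of $\phi -\id $ is a derivation of divergence zero,
and such derivations can be produced from tame automorphisms
by taking commutators and linear conjugates.
In characteristic $p>0$, the second fact is false:
some derivations of divergence zero are not lowest terms
of tame automorphisms.
Hence, one has to find the missing conditions,
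show that they are sufficient,
and verify them for all automorphisms
without knowing generators of $\GA _n(k)$.

Our approach resembles the idea of Kuroda~\cite{K1}
to sort monomials by congruences on their exponents.
In his study of stably co-tame automorphisms,
the monomials of one kind are handled by
affine conjugation and commutators involving a spare variable,
while the others are confined to modules over rings of $p^e$-th powers.
Both halves of this idea have analogues here for derivations.
The conditions are expressed by the flux cocycle,
which was used by Bara\'nczuk-\'Slusarski~\cite{BS}
to prove that $\T _n(\F _q)$ is not finitely generated for $n\ge 2$,
and by Ma for formal automorphisms (cf.~\cite[\S 1]{BS}).
It is shown in~\cite{BS} that the Cartier operator can be iterated
on the flux of a {\it tame} automorphism of Jacobian one
over a finite field, and eventually kills it.
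We prove that tameness is unnecessary here (Theorem~\ref{thm:adm}),
and that this property characterizes
the limits of tame automorphisms (Theorem~\ref{thm:closure}).

Section~\ref{sect:main} contains the statements of the two theorems
and their consequences.
The proofs occupy Sections~\ref{sect:adm}, \ref{sect:p} and \ref{sect:Z}.
In Section~\ref{sect:rmk}, we give examples,
and apply the results to interpolation at several points
and to lifting modulo prime powers.

\section{Main results}\label{sect:main}

From now on, let $n\ge 2$.
Let $\e _1,\ldots ,\e _n$ be the standard basis of $\Z ^n$,
and put $\one :=\sum _i\e _i$ and $|u|:=\sum _iu_i$ for $u\in \Z ^n$.
We set $\partial _i:=\partial /\partial x_i$,
$\theta _i:=x_i\partial _i$
and $W:=\bigoplus _iR[[\x ]]\partial _i$.
A monomial derivation $a\x ^u\partial _i$ with $a\in R$
has {\it degree} $|u|$ and {\it weight} $b:=u-\e _i+\one $.
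Thus, $b$ is a nonzero vector with nonnegative entries,
and the degree is $|b|-n+1$.
We call $a\x ^u\partial _i$ {\it elementary} if $u_i=0$,
that is, if $b_i=0$.
Every element of $W$ is a formal sum of its components
$$
D(b,c):=\x ^{b-\one }(c_1\theta _1+\cdots +c_n\theta _n)
$$
of weight $b$.
Here, either all entries of $b$ are positive
(written $b\ge \one $) and $c\in R^n$ is arbitrary,
or $b_i=0$ for exactly one $i$ and $c\in R\e _i$.
The divergence is given by
$\dv D(b,c)=(b\cdot c)\x ^{b-\one }$.

Put $\bar{b}:=b/\gcd (b_1,\ldots ,b_n)\in \Z ^n$.
We call $\xi \in W$ {\it liftable} if
\begin{equation}\label{eq:liftable}
\bar{b}\cdot c=0\quad
\text{for each component $D(b,c)$ of $\xi $}.
\end{equation}
Let $\Lambda =\Lambda (R)$ be the set of liftable derivations,
and let $W_d$ and $\Lambda _d$ be the parts
of $W$ and $\Lambda $ of degree $d$.
If $\gamma \in \Z ^n$ satisfies $\gamma \cdot \bar{b}=1$,
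then $\bar{b}\cdot c=0$ implies
$c=\sum _{i,j}\gamma _ic_j(\bar{b}_i\e _j-\bar{b}_j\e _i)$.
This gives the first two of the following facts,
and the third is clear.

\smallskip

\nd (L1)
The $R$-module $\Lambda _d$ is spanned by
the elementary derivations and the derivations
$D(b,\bar{b}_i\e _j-\bar{b}_j\e _i)$ with $b\ge \one $,
of degree $d$.

\nd (L2)
A surjection $A\to R$ of rings induces
a surjection $\Lambda (A)\to \Lambda (R)$.

\nd (L3)
Liftable derivations have divergence zero.
The converse holds if $R$ is torsion-free as a $\Z $-module.
It also holds for $D(b,c)$ if $R$ has prime characteristic $p$
and $b\notin p\Z ^n$.

\smallskip

Next, consider the differential forms
$\lambda :=x_1\dd x_2\wedge \cdots \wedge \dd x_n$
and $\omega :=\dd \lambda $ over $R$.
Let $\iota (\xi )$ be the contraction of $\omega $ with $\xi \in W$.
Then, $\iota $ identifies $W$ with the module of $(n-1)$-forms,
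$\iota (\theta _1)=\lambda $,
and $\dd \iota (\xi )=(\dv \xi )\omega $.
For $\phi =(f_1,\ldots ,f_n)$,
the {\it flux} $\mu (\phi )\in W$ is defined by
$$
\iota (\mu (\phi ))=\phi (\lambda )-\lambda
=f_1\dd f_2\wedge \cdots \wedge \dd f_n-\lambda .
$$
We call $\phi $ {\it admissible} if $\mu (\phi )$ is liftable.
Since $\dv \mu (\phi )=J\phi -1$,
this implies $J\phi =1$,
and is equivalent to $J\phi =1$ when $R$ is torsion-free.
Over a finite field,
it is the condition called Cartier-admissibility in~\cite{BS}
(cf.~(\ref{eq:Br})).

\begin{thm}\label{thm:adm}
If $R$ is reduced,
then every $\phi \in \GA _n(R)$ with $J\phi =1$ is admissible.
\end{thm}

Let $G$ be the group of automorphisms
$\phi =(f_1,\ldots ,f_n)$ of $R[[\x ]]$
with $f_i\in \m $ and $J\phi =1$.
For $d\ge 2$,
let $G_d$ be the normal subgroup of $G$
defined by $\phi \equiv \id \pmod{\m ^d}$.
These subgroups define a topology on $G$.
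For $\phi \in G_d$,
we denote by $\ini _d\phi $ the part of degree $d$
of $\sum _i(f_i-x_i)\partial _i$.
For an elementary derivation $\xi =a\x ^u\partial _i$,
let $\ep (\xi )$ be the automorphism
which adds $a\x ^u$ to $x_i$ and fixes the other variables.
The $\ep (\xi )$ with $\xi $ of positive degree
generate a subgroup $E=E(R)$ of $\T _n(R)\cap G$.
We write $H$ for the closure of $E$ in $G$.

\begin{thm}\label{thm:closure}
Let $R$ be any commutative ring, and let $n\ge 3$.

\nd {\rm (i)}
For each $d\ge 2$ and $\xi \in \Lambda _d$,
there exists $\tau \in E\cap G_d$ with $\ini _d\tau =\xi $.

\nd {\rm (ii)}
An element of $G_2$ belongs to $H$ if and only if it is admissible.
\end{thm}

Together, the two theorems give the form
which Anick's theorem takes in arbitrary characteristic.

\begin{cor}\label{cor:endo}
Let $R$ be reduced and $n\ge 3$.
For an endomorphism $\phi $ of $\Rx $ with
$\phi \equiv \id \pmod{\m ^2}$,
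the following are equivalent:

\nd {\rm (a)} $\phi $ is approximately tame.

\nd {\rm (b)} For every $d$, there exists $\psi \in \GA _n(R)$
with $\phi \equiv \psi \pmod{\m ^d}$.

\nd {\rm (c)} $\phi $ is admissible.
\end{cor}
\begin{proof}
Clearly, (a) implies (b).
Take $\psi $ as in (b) with $d\ge 2$.
Then, $J\psi $ is a unit of $\Rx $ with constant term $1$.
Since $R$ is reduced, we get $J\psi =1$,
so $\psi $ is admissible by Theorem~\ref{thm:adm}.
As $\mu (\phi )$ and $\mu (\psi )$ agree in degrees less than $d$,
and $d$ is arbitrary, (c) follows.
Finally, (c) implies $\phi \in G_2$,
and hence implies (a) by Theorem~\ref{thm:closure} (ii).
\end{proof}

\begin{cor}\label{cor:main}
For $n\ge 3$,
all elements of $\GA _n(R)$ are approximately tame
if and only if $R$ is reduced.
Over a field of any characteristic,
every polynomial automorphism in any number of variables
is approximately tame.
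\end{cor}
\begin{proof}
Assume that $R$ is reduced, and take $\phi \in \GA _n(R)$.
The terms of $\phi $ of degree at most one
form an affine automorphism $\alpha $,
and $\phi \alpha ^{-1}\equiv \id \pmod{\m ^2}$.
By Corollary~\ref{cor:endo},
for each $d$ there exists $\tau \in \T _n(R)$
with $\phi \alpha ^{-1}\equiv \tau \pmod{\m ^d}$.
Then, $\phi \equiv \tau \alpha \pmod{\m ^d}$.

If $a\in R$ satisfies $a\ne 0$ and $a^2=0$,
then $(x_1+ax_1x_2,x_2,\ldots ,x_n)$
is an automorphism with Jacobian $1+ax_2$.
It is not congruent modulo $\m ^3$ to a tame automorphism,
because the latter has constant Jacobian.
For the last assertion, recall that every automorphism
over a field is tame when $n\le 2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:adm}}\label{sect:adm}

A reduced ring embeds into a product of algebraically closed fields,
and (\ref{eq:liftable}) can be checked in each factor.
By (L3), there is nothing to prove in characteristic zero.
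So, we assume that $R=k$ is an algebraically closed field
of characteristic $p>0$.
Let $\phi =(f_1,\ldots ,f_n)\in \GA _n(k)$ satisfy $J\phi =1$.
Fix a power $q$ of $p$ with $q>n$,
and with $q>|b|$ for every weight $b$ appearing in $\mu (\phi )$.

We adjoin a new variable $t$, and set $F:=k(t)$ and $K:=F(\x )$.
Unless otherwise indicated, differentials are taken over $F$.
Let $\Omega $ be the space of $(n-1)$-forms of $K$.
For a subring $A$ of $K$,
let $\Omega (A)$ be the $A$-submodule of $\Omega $ generated by
$\dd g_1\wedge \cdots \wedge \dd g_{n-1}$ for $g_i\in A$.

Define an $F$-linear map $\delta :\Omega (F[\x ])\to F[\x ]$ by
$$
\delta (\iota (D(b,c))):=
\begin{cases}
((b/p^s)\cdot c)\,\x ^{b-\one }&
\text{if $b\in p^s\Z ^n\setminus p^{s+1}\Z ^n$ with $p^s<q$},\\
0&\text{if $b\in q\Z ^n$}.
\end{cases}
$$
In the first case,
$s$ and the class of $b/p^s$ modulo $p$ depend only on $b$ modulo $q$.
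Hence, $\delta $ is linear over $F[x_1^q,\ldots ,x_n^q]$.
By localization, it extends to a map $\delta :\Omega \to K$
which is linear over the field $F(x_1^q,\ldots ,x_n^q)$.
This field contains $t$ and $K^q$.
Set $Z:=\ker \delta $.
Since $b/p^s$ is $\bar{b}$ times an integer prime to $p$,
we have $\iota (\xi )\in Z$
for every liftable $\xi $ with coefficients in $F[\x ]$.
For the same reason and by the choice of $q$,
the theorem follows once we show that
\begin{equation}\label{eq:goal}
\phi (\lambda )-\lambda \in Z.
\end{equation}

Put $y_i:=tx_i$,
and let $S$ be the localization of
$k[t,\y ]=k[t,y_1,\ldots ,y_n]$ at the prime ideal $(t)$.
This is a discrete valuation ring of $K$.
Its valuation $v$ satisfies $v(t)=1$,
and $v(h)=-\deg h$ for $0\ne h\in k[\x ]$.

\begin{lem}\label{lem:delta}
{\rm (i)}
$Z$ contains
$g_1^{u_1}\cdots g_{n-1}^{u_{n-1}}\dd g_1\wedge \cdots \wedge \dd g_{n-1}$
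for all $g_i\in K$ and $u_i\ge 0$.

\nd {\rm (ii)}
$\delta (t^{-n}\Omega (S))$ is contained in $S$.
\end{lem}
\begin{proof}
(i) Multiplying each $g_i$ by a nonzero $q$-th power
multiplies the form by a nonzero $q$-th power.
So, we may assume that $g_i\in F[\x ]$.
Lift the coefficients of the $g_i$
to a torsion-free ring mapping onto $F$.
The same expression defines a closed form over that ring.
By (L3), it corresponds to a liftable derivation.
Hence, so does the given form.

(ii) Since the $y_i$ are units of $S$,
the $S$-module $t^{-n}\Omega (S)$
is generated by $\iota (\theta _1),\ldots ,\iota (\theta _n)$.
Each element of $S$ has the form $g/h^q$
with $g,h\in k[t,\y ]$ and $h\notin (t)$.
Hence, it suffices to note that
$\delta (t^j\y ^u\iota (\theta _i))$
belongs to $\F _pt^j\y ^u$ for each monomial $t^j\y ^u$.
\end{proof}

By a {\it model},
we mean a regular local ring with fraction field $K$
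which is obtained from a finitely generated $k[t]$-subalgebra $A_0$ of $S$
by localizing at $A_0\cap tS$.
For a model $A$, define
$$
N(A):=\min \{ v(\det (\partial z_i/\partial y_j))
\mid z_1,\ldots ,z_n\in A\} .
$$
This is a nonnegative integer,
because $\partial /\partial y_j$ preserves $S$.
The minimum is attained whenever
$\dd z_1,\ldots ,\dd z_n$ generate $\Omega ^1_{A/k[t]}$.

The next lemma is the heart of the proof.
It uses the classical procedure of Zariski and N\'eron
for reaching a valuation ring by blowing up its successive centers
(cf.~\cite[Chap.\ 3]{BLR}).

\begin{lem}\label{lem:model}
For every model $A$, we have
$\Omega (A)\subset Z+t^{N(A)}\Omega (S)$.
\end{lem}
\begin{proof}
We use induction on $N(A)$.
If $N(A)=0$, the assertion follows from $A\subset S$.
Assume that $N(A)>0$.
Let $\n $ be the maximal ideal of $A$,
$\kappa :=A/\n $, and $r+1:=\dim A$.
Since $\n \subset tS$, we have $t\in \n \setminus \n ^2$.
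If $r=0$, then $A$ is a discrete valuation ring of $K$ dominated by $S$.
This gives $A=S$ and $N(A)=0$.
Hence, $r\ge 1$.

Extend $t$ to a regular system of parameters $t,z_1,\ldots ,z_r$ of $A$.
Since $k$ is perfect, we can choose $z_{r+1},\ldots ,z_n\in A$
whose images form a separating transcendence basis of $\kappa $ over $k$.
By the exact sequence
$\n /\n ^2\to \Omega ^1_{A/k}\otimes \kappa \to \Omega ^1_{\kappa /k}\to 0$
and Nakayama's lemma,
the differentials of $t,z_1,\ldots ,z_n$ generate $\Omega ^1_{A/k}$.
Thus, $\dd z_1,\ldots ,\dd z_n$ generate $\Omega ^1_{A/k[t]}$.

We claim that $A$ equals $B:=A^q[t,z_1,\ldots ,z_n]$.
Indeed, $B$ is local, and $A$ is a finite $B$-module,
as $A$ is essentially of finite type over a perfect field.
The maximal ideal of $B$ generates $\n $.
Moreover, $\kappa $ is both separable and purely inseparable
over the residue field of $B$, so the two fields coincide.
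The claim now follows from Nakayama's lemma.
Consequently, $\Omega (A)$ is generated over $A^q[t]$ by the forms
\begin{equation}\label{eq:generators}
z_1^{u_1}\cdots z_n^{u_n}\bigwedge _{i\ne l}\dd z_i
\quad (1\le l\le n,\ u_1,\ldots ,u_n\ge 0).
\end{equation}

Put $z_i':=z_i/t$ for $i\le r$, and $z_i':=z_i$ for $i>r$.
These elements lie in $S$.
The ring $A[z_1',\ldots ,z_r']$ is an affine chart
of the blow-up of $A$ at $\n $, and is therefore regular.
Its localization $A'$ at its intersection with $tS$ is a model.
Since $\dd z_1',\ldots ,\dd z_n'$ generate $\Omega ^1_{A'/k[t]}$,
we have $N(A')=N(A)-r$.

If $u_l=0$, then (\ref{eq:generators}) lies in $Z$
by Lemma~\ref{lem:delta} (i).
If $u_l\ge 1$, then (\ref{eq:generators}) is an $A$-multiple of
$$
z_l\bigwedge _{i\ne l}\dd z_i=t^rz_l'\bigwedge _{i\ne l}\dd z_i'.
$$
Therefore, $\Omega (A)\subset Z+t^r\Omega (A')$.
We conclude by applying the induction hypothesis to $A'$.
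\end{proof}

We are ready to prove (\ref{eq:goal}).
Let $e:=\max _i\deg f_i$ and $g_i:=t^ef_i\in k[t,\y ]$.
Since $\phi $ is an automorphism,
$k[t,g_1,\ldots ,g_n]$ is a polynomial ring with fraction field $K$.
Let $A$ be the model obtained from it.
From $J\phi =1$, we get $N(A)=ne-n$.
Hence, Lemma~\ref{lem:model} yields
$$
\phi (\lambda )=t^{-ne}g_1\dd g_2\wedge \cdots \wedge \dd g_n
\in Z+t^{-n}\Omega (S).
$$
Also, $\lambda $ lies in $t^{-n}\Omega (S)$.
By Lemma~\ref{lem:delta} (ii),
the polynomial $h:=\delta (\phi (\lambda )-\lambda )\in k[\x ]$
belongs to $S$, and so is a constant.
The constant term of $h$ comes from the weight $\one $,
and thus equals that of $\dv \mu (\phi )=0$.
Therefore, $h=0$, and Theorem~\ref{thm:adm} is proved.

\section{Proof of Theorem~\ref{thm:closure} (i) in prime characteristic}
\label{sect:p}

In this section and the next, we assume that $n\ge 3$.
We begin with some formulas valid over any $R$.
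The group $G$ acts on $W$ by $\phi \cdot \xi :=\phi \xi \phi ^{-1}$.
Since $\phi (\omega )=\omega $,
we have $\iota (\phi \cdot \xi )=\phi (\iota (\xi ))$.
Hence,
\begin{equation}\label{eq:cocycle}
\mu (\phi )=\phi \cdot \theta _1-\theta _1
\quad \text{and}\quad
\mu (\phi \psi )=\mu (\phi )+\phi \cdot \mu (\psi ).
\end{equation}
Writing $\theta _c:=\sum _ic_i\theta _i$,
we compute all brackets by the rule
$$
[\x ^u\theta _c,\x ^{u'}\theta _{c'}]
=\x ^{u+u'}\bigl( (c\cdot u')\theta _{c'}-(c'\cdot u)\theta _c\bigr)
\quad (u,u'\in \Z ^n).
$$
For $\phi \in G_d$,
the operator $\phi -\id $ raises the order of a power series
by at least $d-1$, and its lowest part is $\xi :=\ini _d\phi $.
This has the following standard consequences.

\smallskip

\nd (A)
$\ini _d:G_d\to W_d$ is a homomorphism with kernel $G_{d+1}$,
and $\dv \xi =0$.
If $\alpha \in G$ is linear,
then $\ini _d(\alpha \phi \alpha ^{-1})=\alpha \cdot \xi $.
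If $\psi \in G_e$,
then $\phi \psi \phi ^{-1}\psi ^{-1}$ lies in $G_{d+e-1}$,
and is sent by $\ini _{d+e-1}$ to $[\xi ,\ini _e\psi ]$.

\nd (B)
For $\eta \in W_e$,
the difference $\phi \cdot \eta -\eta $ equals $[\xi ,\eta ]$
modulo terms of degree greater than $d+e-1$.
In particular,
$\mu (\phi )$ has no terms of degree less than $d$,
and its part of degree $d$ is obtained from $\xi $
by multiplying each component of weight $b$ by $1-b_1$.

\smallskip

Now, suppose that the characteristic $p$ of $R$ is zero or a prime.
We call the following derivations {\it basic}, where $a\in R$:

\smallskip

\nd (I)
Elementary derivations $a\x ^u\partial _i$
whose weights are not in $p\Z ^n$.

\nd (II)
$a\x ^u(\theta _i-\theta _j)$, where $i\ne j$ and $u_i=u_j=0$.

\smallskip

\nd
For example, $ax_i^s\partial _j$ is basic whenever $i\ne j$,
since a third variable contributes the entry $1$ to its weight.
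For $b\ge \one $, we put $w_{ij}:=b_i\e _j-b_j\e _i$.

The bracket (\ref{eq:anick}) below is the usual one
in characteristic zero.
The point of the following lemma is that
basic derivations suffice in every characteristic.

\begin{lem}\label{lem:gen}
Let $L$ be an additive subgroup of $W$ with the following properties:

\nd {\rm (a)}
$L$ contains all basic derivations of degree at least two.

\nd {\rm (b)}
$\ep (x_i\partial _j)\cdot L\subset L$ for all $i\ne j$.

\nd {\rm (c)}
$[\xi ,L]\subset L$ for every basic $\xi $
of degree at least two with $a=1$.

\nd
Then, $L$ contains $aD(b,w_{ij})$
for all $a\in R$, $i\ne j$ and $b\ge \one $ with $b\ne \one $.
\end{lem}
\begin{proof}
Put $m:=b-\one $.
Let $V$ be the group of $c\in \Z ^n$
such that $aD(b,c)\in L$ for all $a\in R$.
It contains $p\Z ^n$.
If $m_i=m_j=0$, then $w_{ij}=\e _j-\e _i$ lies in $V$ by (a).
Below, $i$, $j$ and $l$ always denote distinct indices.

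First, let $m=s\e _i$ with $s\ge 1$.
It suffices to show that $\e _i-s\e _j-\e _l\in V$,
since this vector equals $(\e _j-\e _l)-w_{ij}$.
For $s\ge 2$, we use
$$
[x_i^s\partial _j,\,ax_j(\theta _i-\theta _l)]
=ax_i^s(\theta _i-s\theta _j-\theta _l).
$$
For $s=1$, we put $\eta :=ax_l(\theta _i-\theta _j)$, and use
$$
\ep (x_i\partial _l)\cdot \eta
=\eta +ax_i(\theta _i-\theta _j-\theta _l)-ax_i^2\partial _l.
$$

Next, assume that $m$ has at least two nonzero entries.
Then, $m^{(i)}:=m-m_i\e _i$ is nonzero for every $i$.
Set $I:=\{ i\mid b_i\notin p\Z \} $,
and note that $i\notin I$ implies $m_i\ge 1$.
We have
\begin{equation}\label{eq:anick}
[\x ^{m^{(i)}}x_j\partial _i,\,ax_i^{b_i}\partial _j]=aD(b,w_{ij}).
\end{equation}
If $m_i\ge 1$, then both derivations in the bracket
have degree at least two, and the second is basic.
The weight of the first has the entry $b_j+1$ at $j$,
and $b_l$ at each $l\ne i,j$.
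Hence,
\begin{equation}\label{eq:criterion}
w_{ij}\in V\ \ \text{if $m_i\ge 1$, and either
$b_j+1\notin p\Z $ or $I\not\subset \{ i,j\} $}.
\end{equation}
Since $w_{ji}=-w_{ij}$,
this settles the case $\# I\ge 3$, which includes the case $p=0$.
If $I=\emptyset $, then $w_{ij}\in p\Z ^n$.
Two cases remain.

Suppose that $I=\{ i,j\} $.
For each $l\notin I$,
we have $w_{li}\in V$ by (\ref{eq:criterion}),
and $w_{li}\equiv -b_i\e _l\pmod{p}$.
Hence, $\e _l\in V$, and only $w_{ij}$ is left to consider.
The case $m_i=m_j=0$ is known, so we may assume that $m_j\ge 1$.
Then, $\x ^{m^{(i)}}\partial _i$ is basic because $j\in I$,
and its degree is at least $m_j+m_l\ge 2$.
Thus, $w_{ij}\in V$ follows from
$$
[\x ^{m^{(i)}}\partial _i,\,ax_i^{b_i}(\theta _j-\theta _l)]
=aD(b,w_{ij}-w_{il}).
$$

Suppose that $I=\{ i\} $.
We have to show that $\e _j\in V$ for each $j\ne i$.
If $m_i\ge 1$, this follows from (\ref{eq:criterion}),
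since $b_j+1\equiv 1$ and $w_{ij}\equiv b_i\e _j\pmod{p}$.
Let $m_i=0$.
The first part of the proof, applied to $m_j\e _j$, shows that
$L$ contains $ax_j^{m_j}(\theta _j-b_j\theta _i)=ax_j^{m_j}\theta _j$.
Therefore, $L$ contains
$$
[\x ^{m^{(j)}}(\theta _j-\theta _i),\,ax_j^{m_j}\theta _j]
=m_ja\x ^m\theta _j=-aD(b,\e _j),
$$
as required.
\end{proof}

To a basic derivation $\xi $ of degree $d\ge 2$,
we attach $\sigma _{\xi }\in H\cap G_d$
with $\ini _d\sigma _{\xi }=\xi $.
In the case (I), let $\sigma _{\xi }:=\ep (\xi )$.
In the case (II), put $g:=1+a\x ^u$,
and let $\sigma _{\xi }$ send $x_i$ to $gx_i$ and $x_j$ to $g^{-1}x_j$,
and fix the other variables.
This lies in $H$, because $\mathrm{diag}(g,g^{-1})$
is a product of elementary matrices
whose entries are power series in the other variables.
A direct computation from (\ref{eq:cocycle}) gives
\begin{equation}\label{eq:flux}
\begin{aligned}
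\mu (\ep (\xi ))&=(1-b_1)\xi &&
\text{for elementary $\xi $ of weight $b$},\\
\mu (\sigma _{\xi })&=-g^{-1}\theta _1(g)(\theta _i-\theta _j)&&
\text{in the case (II)}.
\end{aligned}
\end{equation}

For a subgroup $\Gamma $ of $G$, set
$\gr _d\Gamma :=\ini _d(\Gamma \cap G_d)$
and $\gr \Gamma :=\bigoplus _{d\ge 2}\gr _d\Gamma $.
Note that $\gr H=\gr E$.
By (A), we have the following:

\smallskip

\nd (C)
If $\Gamma $ contains all $\sigma _{\xi }$
and all $\ep (x_i\partial _j)$,
then Lemma~\ref{lem:gen} applies to $L=\gr \Gamma $.

\smallskip

For the rest of this section, let $p$ be a prime.
Lemma~\ref{lem:gen} says nothing about the weights in $p\Z ^n$.
We reach them by iterating the Cartier operator on the flux,
as in~\cite{BS}.
For $\xi =\sum _bD(b,c_b)$ with $\dv \xi =0$, define
$$
C\xi :=\sum _bD(b,c_{pb}).
$$
We write $g^{(p)}$ and $\phi ^{(p)}$ for the results of raising
all coefficients of $g$ and $\phi $ to the $p$-th power.
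Cartier's theorem (cf.~\cite[Thm.\ 7.2]{Katz}) states that
there is an isomorphism of $R$-algebras
from $\Omega ^{\bullet }_{\Rx /R}$ onto its de Rham cohomology
which sends $g^{(p)}$ to $[g^p]$
and $\dd g^{(p)}$ to $[g^{p-1}\dd g]$ for all $g\in \Rx $.
Under $\iota $, the inverse of this isomorphism is given by $C$.
The two formulas show that the isomorphism
carries the action of $\phi ^{(p)}$ to that of $\phi $
for every endomorphism $\phi $ of $\Rx $.
Passing to power series by truncation, we obtain
\begin{equation}\label{eq:cartier}
C(\phi \cdot \xi )=\phi ^{(p)}\cdot C\xi
\quad (\phi \in G,\ \dv \xi =0).
\end{equation}

For $r\ge 0$, let $B_r$ be the set of liftable derivations
having no component with weight in $p^r\Z ^n$.
Then, $B_0=0$, and (L3) shows that
\begin{equation}\label{eq:Br}
B_{r+1}=\{ \xi \in W\mid \dv \xi =0,\ C\xi \in B_r\} .
\end{equation}
By (\ref{eq:cartier}) and induction, $B_r$ is stable under $G$.
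Hence,
$$
\Gamma _r:=\{ \phi \in H\mid \mu (\phi )\in B_r\}
$$
is a subgroup of $H$ by (\ref{eq:cocycle}).
By (\ref{eq:flux}),
$\Gamma _1$ contains all $\sigma _{\xi }$ and all $\ep (x_i\partial _j)$.
The map $\mu _r:=C^r\circ \mu :\Gamma _{r+1}\to B_1$
vanishes on $\Gamma _r$, and satisfies
\begin{equation}\label{eq:mur}
\mu _r(\phi \psi )=\mu _r(\phi )+\phi ^{(p^r)}\cdot \mu _r(\psi ).
\end{equation}
Finally, (L1) implies the following:

\smallskip

\nd (D)
Each homogeneous element of $B_1$ is a sum of
basic derivations of type (I)
and derivations $aD(b,w_{ij})$ with $b\ge \one $.

\begin{lem}\label{lem:level}
Let $r\ge 1$, $e\ge 0$ and $\eta \in B_1\cap W_e$.
Then, there exists $\tau \in \Gamma _{r+1}\cap G_2$
such that $\mu _r(\tau )-\eta $ has no terms of degree at most $e$.
\end{lem}
\begin{proof}
Let $L_e$ be the set of $\eta \in W_e$ for which such $\tau $ exists.
It is an additive group by (\ref{eq:mur}) and (B).
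We check the assumptions of Lemma~\ref{lem:gen}
for $L:=\bigoplus _{e\ge 0}L_e$.

If $\sigma \in \Gamma _1$ has coefficients in $\F _p$,
then (\ref{eq:mur}) gives
\begin{align*}
\mu _r(\sigma \tau \sigma ^{-1})&=\sigma \cdot \mu _r(\tau ),\\
\mu _r(\tau ^{-1}\sigma \tau \sigma ^{-1})
&=(\tau ^{-1})^{(p^r)}\cdot
\bigl( \sigma \cdot \mu _r(\tau )-\mu _r(\tau )\bigr) .
\end{align*}
The first equality with $\sigma =\ep (x_i\partial _j)$ proves (b).
The second with $\sigma =\sigma _{\xi }$ proves (c), in view of (B).

Let $\eta =D(b,a\e _i)$ be basic of type (I), of any degree.
Then, $\xi :=D(p^rb,a\e _i)$ is elementary
of degree $p^r|b|-n+1\ge n-1\ge 2$.
By (\ref{eq:flux}), we have $\mu (\ep (\xi ))=\xi \in B_{r+1}$,
and so $\mu _r(\ep (\xi ))=\eta $.
Hence, $\eta \in L$.
Since
$$
\ep (x_i\partial _j)\cdot (ax_j\partial _i)
=ax_j\partial _i+a(\theta _i-\theta _j)-ax_i\partial _j,
$$
it follows that $a(\theta _i-\theta _j)\in L$.
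Now, take $u\ne 0$ with $u_i=u_j=0$, and $l\ne i,j$.
We have
\begin{align*}
[\x ^u(\theta _i-\theta _j),\,a(\theta _i-\theta _l)]
&=u_la\x ^u(\theta _i-\theta _j),\\
[\x ^ux_i\partial _j,\,ax_j\partial _i]
&=a\x ^u(\theta _i-\theta _j).
\end{align*}
We apply (c) to the first bracket if $p\nmid u_l$.
If $p\mid u_l$, then $\x ^ux_i\partial _j$ is basic,
and we apply (c) to the second.
Thus, $L$ contains all basic derivations, of every degree.

By Lemma~\ref{lem:gen},
$L$ contains $aD(b,w_{ij})$ for $b\ne \one $.
For $b=\one $, this derivation is basic.
The assertion follows from (D).
\end{proof}

\begin{lem}\label{lem:gr}
For all $r\ge 1$ and $d\ge 2$,
we have $B_r\cap W_d\subset \gr _d\Gamma _r$.
\end{lem}
\begin{proof}
The case $r=1$ follows from (C) and (D).
Assume the assertion for $r$ and all $d$.
To prove it for $r+1$,
it suffices to treat $\xi =D(p^rb,c)$ of degree $d$
with $\eta :=D(b,c)\in B_1$.
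Take $\tau \in \Gamma _{r+1}\cap G_2$
for this $\eta $ as in Lemma~\ref{lem:level}.
The components of $\mu (\tau )-\xi $ of weight $p^rb'$
correspond to those of $\mu _r(\tau )-\eta $ of weight $b'$,
and so vanish for $|b'|\le |b|$.
Hence,
\begin{equation}\label{eq:low}
\text{the part of $\mu (\tau )-\xi $ of degree at most $d$ lies in $B_r$}.
\end{equation}
By (\ref{eq:mur}),
replacing $\tau $ with $\tau \sigma $ for $\sigma \in \Gamma _r\cap G_2$
does not change $\mu _r(\tau )$,
and so preserves (\ref{eq:low}).

Suppose that $\tau \in G_s$ with $2\le s\le d$,
and put $\zeta :=\ini _s\tau $.
Set $\xi _s:=0$ if $s<d$, and $\xi _d:=\xi $.
By (B), $\zeta $ and the part of $\mu (\tau )$ of degree $s$
have the same components with weights in $p\Z ^n$.
The other components of $\zeta $ lie in $B_1$, since $\dv \zeta =0$.
Thus, (\ref{eq:low}) shows that $\xi _s-\zeta \in B_r$.
By assumption, there exists $\sigma \in \Gamma _r\cap G_s$
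with $\ini _s\sigma =\xi _s-\zeta $.
Then, $\ini _s(\tau \sigma )=\xi _s$.
Making this replacement for $s=2,\ldots ,d$ in turn,
we arrive at $\tau \in \Gamma _{r+1}\cap G_d$ with $\ini _d\tau =\xi $.
\end{proof}

If $p^r>d+n-1$, then $\Lambda _d$ is contained in $B_r$.
Hence, $\Lambda _d\subset \gr _dH=\gr _dE$ by Lemma~\ref{lem:gr}.
This is Theorem~\ref{thm:closure} (i)
for rings of prime characteristic.

\section{Proof of Theorem~\ref{thm:closure} in general}\label{sect:Z}

By (L1) and (A),
part (i) follows from the next lemma.

\begin{lem}\label{lem:Z}
Let $d\ge 2$ and $\zeta \in \Lambda _d(\Z )$.
For every commutative ring $R$ and $a\in R$,
there exists $\tau \in E(R)\cap G_d$
such that $\ini _d\tau =a\zeta $,
and $\tau $ is the identity modulo $aR$.
\end{lem}
\begin{proof}
We use induction on $d$.
Set $A:=\Z [t]$.
By (A) and (L3),
$\gr _dE(A)$ is a subgroup of $\Lambda _d(A)$.
We show that the quotient $Q$ is zero.
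By (C), applied with $p=0$ and $\Gamma =H$,
the group $\gr _dE(A)$ contains the elementary derivations
and all $aD(b,w_{ij})$ of degree $d$.
Since $\gcd (b_1,\ldots ,b_n)$ divides $|b|=d+n-1$,
we get $(d+n-1)Q=0$ from (L1).
So, it suffices to prove that $Q=pQ$ for each prime $p$.

Take $\xi \in \Lambda _d(A)$.
By Section~\ref{sect:p},
there exists $\bar{\tau }\in E(A/pA)\cap G_d$
for which $\ini _d\bar{\tau }$ is the reduction of $\xi $.
Lift $\bar{\tau }$ to $\tau \in E(A)$.
The linear part of $\tau $ belongs to $E(A)$,
as this is true for the generators,
and it is the identity modulo $p$.
Multiplying by its inverse, we may assume that $\tau \in G_2$.
If $\tau \in G_s$ with $2\le s<d$,
then $\ini _s\tau $ has divergence zero and is divisible by $p$,
and so lies in $p\Lambda _s(A)$.
By the induction hypothesis, we can multiply $\tau $
by an element of $E(A)\cap G_s$ which is the identity modulo $p$,
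so that the product lies in $G_{s+1}$.
In this way, we obtain a lift $\tau \in E(A)\cap G_d$ of $\bar{\tau }$.
Then, $\xi -\ini _d\tau $ lies in $p\Lambda _d(A)$.
Therefore, $Q=pQ$, and hence $Q=0$.

In particular, $t\zeta =\ini _d\tau (t)$
for some $\tau (t)\in E(A)\cap G_d$.
Substituting $a$ and $0$ for $t$,
we get the required element $\tau (a)\tau (0)^{-1}$.
\end{proof}

We turn to part (ii).
Write $R$ as a quotient of a torsion-free ring $A$.
Each $\tau \in E(R)$ lifts to $E(A)$,
and each $\xi \in \Lambda (R)$ lifts to $\Lambda (A)$ by (L2).
Over $A$, liftability means that the divergence is zero.
It follows that
\begin{equation}\label{eq:stable}
\mu (\tau )\in \Lambda \quad \text{and}\quad
\tau \cdot \Lambda \subset \Lambda \quad \text{for all }\tau \in E.
\end{equation}
The terms of $\mu (\phi )$ of degree less than $d$
depend only on $\phi $ modulo $\m ^d$.
Hence, every element of $H$ is admissible.

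Conversely, let $\phi \in G_2$ be admissible.
Suppose that $\tau \in E$ satisfies $\psi :=\tau ^{-1}\phi \in G_d$;
for $d=2$, we may take $\tau =\id $.
By (\ref{eq:cocycle}) and (\ref{eq:stable}), $\psi $ is admissible.
Let $D(b,c)$ be a component of $\ini _d\psi $.
We have $b\cdot c=0$ by (A),
and $(1-b_1)(\bar{b}\cdot c)=0$ by (B).
Since $b_1(\bar{b}\cdot c)=\bar{b}_1(b\cdot c)=0$,
it follows that $\bar{b}\cdot c=0$.
Thus, $\ini _d\psi \in \Lambda _d$.
By (i), there exists $\sigma \in E\cap G_d$
with $\ini _d\sigma =\ini _d\psi $,
and then $(\tau \sigma )^{-1}\phi \in G_{d+1}$.
By induction on $d$, we conclude that $\phi \in H$.
This proves Theorem~\ref{thm:closure}.

\section{Remarks}\label{sect:rmk}

\nd{\bf 6.1.}
Let $k$ be a field of characteristic $p>0$, and let $n\ge 3$.
Both of
$$
\phi :=(x_1+x_1^p(x_2\cdots x_n)^{p-1},x_2,\ldots ,x_n)
\quad \text{and}\quad
\psi :=(x_1-x_1^p,x_2,\ldots ,x_n)
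$$
have Jacobian one.
Since $\mu (\phi )=D(p\one ,\e _1)$ is not liftable,
$\phi $ is not a limit of automorphisms, tame or not,
by Corollary~\ref{cor:endo}.
So, Anick's theorem for endomorphisms
does not hold verbatim in characteristic $p$.
On the other hand,
$\mu (\psi )=D((p,1,\ldots ,1),-\e _1)$ is liftable.
Hence, $\psi $ is approximately tame, although it is not invertible.
In~\cite[\S 3.2]{KYE}, it is also asked
whether an endomorphism which is a limit of automorphisms
must be an automorphism.
The map $\psi $ shows that this fails
over every field of positive characteristic.

\medskip

\nd{\bf 6.2.}
Jelonek, Menani and Michalska~\cite{JMM} showed that,
over any infinite field,
an automorphism of Jacobian one can have prescribed values
and first derivatives at finitely many points.
We can treat jets of all orders,
as Furter~\cite{Furter} did over the complex numbers.
Here, we regard automorphisms as maps of the affine space.

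\begin{thm}
Let $k$ be an infinite field, $n\ge 3$ and $d\ge 1$.
Let $P_1,\ldots ,P_s\in k^n$ be distinct,
and let $\phi _1,\ldots ,\phi _s\in \GA _n(k)$ have Jacobian one.
If the points $Q_i:=\phi _i(P_i)$ are distinct,
then some tame automorphism has the same $d$-jet
as $\phi _i$ at $P_i$ for every $i$.
\end{thm}
\begin{proof}
Choose linear coordinates so that
$x_1$ separates the $Q_i$, and $x_2$ separates the $P_i$.
By adding polynomials in $x_1$ to $x_2,\ldots ,x_n$,
and then a polynomial in $x_2$ to $x_1$,
we can move each $Q_i$ to $P_i$.
So, we may assume that $Q_i=P_i$ for all $i$.
It then suffices to find, for each $i$,
a tame automorphism having the $d$-jet of $\phi _i$ at $P_i$,
and that of the identity at $P_j$ for $j\ne i$.

Choose affine coordinates in which $P_i$ is the origin,
and no other $P_j$ lies on a coordinate axis.
Since $E$ contains $\mathrm{SL}_n(k)$,
Theorems~\ref{thm:adm} and \ref{thm:closure} (ii) show that
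$\phi _i$ has the same $d$-jet at the origin
as a product of automorphisms $\ep (a\x ^u\partial _l)$ with $u\ne 0$.
By the Chinese remainder theorem,
there is a polynomial $\chi _l$ not involving $x_l$
whose $d$-jet is $1$ at the origin, and $0$ at the other $P_j$.
Replacing $a\x ^u$ with $a\x ^u\chi _l$ in each factor,
we get the desired automorphism.
\end{proof}

\nd{\bf 6.3.}
Maubach-Rauf~\cite[\S 5]{MR} conjectured that
each element of $\GA _n(\F _p)$ with Jacobian one
lifts to an element of $\GA _n(\Z )$ with Jacobian one.
We do not decide this,
but the next theorem gives such a lift
over $\Z /p^m\Z $ for every $m$.

\begin{thm}
Let $I$ be a nilpotent ideal of $R$ such that $R/I$ is reduced.
Then, each element of $\GA _n(R/I)$ with Jacobian one
lifts to an element of $\GA _n(R)$ with Jacobian one.
\end{thm}
\begin{proof}
Let $\phi $ be any lift to an endomorphism of $\Rx $.
It is an automorphism, because $I$ is nilpotent.
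By Theorem~\ref{thm:adm} and (L1), we can write
$\phi (\lambda )-\lambda =\beta +\iota (\xi )$,
where $\beta $ is a closed polynomial form,
and $\xi $ is a polynomial derivation
with coefficients in $I^j$ for $j=1$.
Given such an expression for some $j\ge 1$,
define $\psi $ by $\psi (x_i):=x_i-\xi (x_i)$.
Modulo $I^{2j}$,
the form $\lambda -\psi (\lambda )$
is the Lie derivative of $\lambda $ along $\xi $,
which is the sum of $\iota (\xi )$ and an exact form.
Hence,
$$
(\psi \phi )(\lambda )-\lambda
=(\psi (\lambda )-\lambda )+\psi (\beta )+\psi (\iota (\xi ))
$$
is the sum of a closed form and a form with coefficients in $I^{2j}$.
Repeating this, we reach a lift $\phi $
for which $\phi (\lambda )-\lambda $ is closed,
that is, $J\phi =1$.
\end{proof}

\nd{\bf 6.4.}
Theorem~\ref{thm:adm} holds for $n=2$,
but Lemma~\ref{lem:gen} needs a third variable.
So, our method leaves the following case open.

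\smallskip

\nd {\bf Problem.}
For which reduced rings $R$
is every element of $\GA _2(R)$ approximately tame?

\end{document}
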